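\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Ex}[Th]{Example}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Short proofs of Kim's formulas]{Short proofs of Kim's formulas for the coefficients of the Al-Salam-Chihara polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D.~Kim found two positive combinatorial formulas for the coefficients of the transformed Al-Salam-Chihara polynomials, one summed over Young diagrams and one over pairs of sets. We derive both from the first-order $q$-difference equation of the generating function. The first formula is the expansion of a $2\times2$ determinant. The second follows from a recurrence that shifts the parameters, which on pairs of sets amounts to asking which set contains $0$.
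\end{abstract}

\maketitle

\section{Introduction}

The Al-Salam-Chihara polynomials \cite{AC} are the Askey-Wilson polynomials with two parameters set to zero. Much of their combinatorial interest comes from their moments, which compute the partition function of the partially asymmetric simple exclusion process (PASEP); see \cite{JV}. D.~Kim \cite{Kim} discovered that, in a normalization suggested by the PASEP, their coefficients are combinatorial as well. In this paper we give short proofs of his two formulas for these coefficients.

We write $[n]_q=(1-q^n)/(1-q)$ and $(q;q)_n=(1-q)\cdots(1-q^n)$, and $\binom{n}{k}_q$ for the $q$-binomial coefficient. All parameters are indeterminates.

\begin{Def}[\cite{Kim}]\label{def}
The \emph{transformed Al-Salam-Chihara polynomials} are given by $\hat p_{-1}=0$, $\hat p_0=1$ and
\begin{align}\label{rec}
&\hat p_{n+1}(x)=(x+b_n)\hat p_n(x)-\lambda_n\hat p_{n-1}(x),\\
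&b_n=(\alpha+\beta)q^n+(\epsilon_1+\epsilon_2)[n]_q,\nonumber\\
&\lambda_n=\epsilon_1\epsilon_2[n]_q[n-1]_q+(\alpha\epsilon_2+\beta\epsilon_1)q^{n-1}[n]_q+\alpha\beta(q^{2n-1}-q^{n-1}).\nonumber
\end{align}
We denote the coefficient of $x^n$ in $\hat p_N(x)$ by $g_{N,n}$.
\end{Def}

Kim's formulas (Theorems \ref{main1} and \ref{main2} below) express $g_{N,n}$ as a polynomial with non-negative coefficients in $q$ and the quantities
\begin{equation}\label{XY}
X_i=\alpha q^i+\epsilon_1[i]_q,\qquad Y_i=\beta q^i+\epsilon_2[i]_q\qquad(i\geq0).
\end{equation}
The proofs in \cite{Kim} check \eqref{rec} for each formula separately. For the first formula, the Young diagrams are split into families, which are matched by three bijections and compared through several $q$-binomial identities. For the second, a theory of generalized $q$-binomial coefficients is developed, resting on two long computations.

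There has since been further work on coefficients in the Askey scheme. Corteel, Jonnadula, Keating and J.~S.~Kim \cite{CJKK} gave path models on the lecture hall graph. Cho, D.~Kim and J.~S.~Kim \cite{CKK} gave a positive lattice path formula for the numerators of the coefficients of the rescaled Askey-Wilson polynomials. This settles the one-column case of a conjecture of Rains, for which see also \cite{CKKLLS}. These models differ from the two considered here, for which we know of no proofs other than those in \cite{Kim}.

We use \eqref{rec} only once, to obtain a $q$-difference equation for the generating function (Lemma \ref{qdiff}). That equation quickly gives two identities. The first is
\[
\sum_{N\geq0}\hat p_N(x)\frac{t^N}{(q;q)_N}=\det\Bigl(\sum_{m\geq0}M_0M_1\cdots M_{m-1}\frac{t^m}{(q;q)_m}\Bigr),\qquad
M_i=\begin{pmatrix}x+X_i&Y_i\\ x&Y_i\end{pmatrix},
\]
and expanding the determinant produces the first formula. The second is the recurrence \eqref{shift}, in which the indices of the $X_i$ and $Y_i$ are shifted. The second formula satisfies it by a direct decomposition into four cases. No summation formula and no result of \cite{Kim} is needed.

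The tools are classical. Lemma \ref{qdiff} is a form of the usual generating function of the Al-Salam-Chihara polynomials \cite[Section 14.8]{KLS}. The proof of Proposition \ref{det} imitates the standard proof of the $q$-binomial theorem \cite[Section 1.3]{GR} and then takes determinants, as in Liouville's formula for a linear differential system. Matrix-valued basic hypergeometric series have been studied before, for instance in \cite{AKR}. Lemma \ref{trace} is an instance of the transfer-matrix method \cite[Section 4.7]{St}, and the encoding of diagrams by sets is implicit in Kim's weights. To our knowledge, the determinant identity and the use of \eqref{shift} to prove the second formula are new.

The paper is arranged as follows. Section \ref{results} recalls the two formulas, with examples. Section \ref{sec1} derives the $q$-difference equation and proves Theorem \ref{main1}. Section \ref{sec2} proves Theorem \ref{main2}. We do not treat the application to minors of the matrix $(g_{N,n})$ given in \cite{Kim}.

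\section{Main Results}\label{results}

The two theorems below are Theorems 2.3 and 2.8 of \cite{Kim}, with slightly shortened notation.

\subsection{The first formula}

Put $Z_{2i}=X_i$ and $Z_{2i+1}=Y_i$. We write $\mu\subseteq(k)\times(2n+1)$ if $\mu=(\mu_1,\dots,\mu_k)$ is a sequence of integers with $2n+1\geq\mu_1\geq\dots\geq\mu_k\geq0$.

\begin{Def}\label{defu}
For $\mu\subseteq(k)\times(2n+1)$, let $s=s_n(\mu)$ be the smaller of the multiplicities of $0$ and of $2n+1$ in $\mu$. The weight of $\mu$ is
\[
u_n(\mu)=\binom{n+k}{s}_qY_0\cdots Y_{s-1}\prod_{i=1}^{k-s}Z_{\mu_{k+1-i}+2(i-1)}.
\]
\end{Def}

\begin{Ex}
For $n=1$ and $\mu=(3,2,0)$ we have $s=1$, so $u_1(\mu)=\binom41_qY_0Z_0Z_4=\binom41_qX_0X_2Y_0$.
\end{Ex}

\begin{Th}\label{main1}
For all $n,k\geq0$,
\[
g_{n+k,n}=\sum_{\mu\subseteq(k)\times(2n+1)}u_n(\mu).
\]
\end{Th}

\subsection{The second formula}

For a finite set $S=\{i_1<i_2<\cdots\}$ of non-negative integers, let $S(m)$ be the $m$-th smallest non-negative integer not in $S$, and let $\lambda_S=(i_1,i_2-1,i_3-2,\dots)$.

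\begin{Def}\label{defw}
A \emph{triple of size $N$} is a triple $(n,A,B)$ with $n\geq0$ and
\[
A\subseteq\{0,\dots,n+a-1\},\qquad B\subseteq\{0,\dots,N-1\},\qquad N=n+a+b,
\]
where $a=|A|$ and $b=|B|$. An element of $B$ is \emph{low} if it is less than $n+b$, and \emph{high} otherwise. Write the high elements as $N-j_1>\dots>N-j_r$, so that $1\leq j_1<\dots<j_r\leq a$. With $\mu=\lambda_A$, the \emph{target} of $N-j_l$ is $h_l=B(\mu_{j_l}+l)$. The weight of the triple is
\[
w_n(A,B)=\prod_{i\in A}X_i\prod_{\substack{i\in B\\ i\text{ low}}}Y_i\;\prod_{l=1}^{r}q^{N-j_l-h_l}\,Y_{h_l}.
\]
\end{Def}

The set $B$ misses exactly $n+r$ elements of $\{0,\dots,n+b-1\}$, and $\mu_{j_l}+l\leq n+r$. Hence
\begin{equation}\label{low}
h_l<n+b\qquad(1\leq l\leq r).
\end{equation}
In particular, the exponents of $q$ in the weight are positive.

\begin{Ex}\label{ex}
Take $n=1$, $A=\{0,2\}$ and $B=\{1,4,5\}$, so that $N=6$ and $\mu=(0,1)$. The high elements $5$ and $4$ have targets $B(1)=0$ and $B(3)=3$. Thus $w_1(A,B)=X_0X_2\cdot Y_1\cdot q^5Y_0\cdot qY_3$.
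\end{Ex}

\begin{Th}\label{main2}
For all $n,k\geq0$,
\[
g_{n+k,n}=\sum_{a+b=k}\ \sum_{\substack{A\subseteq\{0,\dots,n+a-1\}\\|A|=a}}\ \sum_{\substack{B\subseteq\{0,\dots,n+a+b-1\}\\|B|=b}}w_n(A,B).
\]
\end{Th}

\section{Proof of Theorem \ref{main1}}\label{sec1}

In this section we write the generating function of the $\hat p_N$ as a determinant, expand the determinant into traces, and identify each trace with the diagrams having a given value of $s_n(\mu)$.

\subsection{The generating function as a determinant}

We work with formal power series in $t$ over $\mathbb{Q}(q)[\alpha,\beta,\epsilon_1,\epsilon_2,x]$. Put
\[
c_1=\frac{\epsilon_1}{1-q},\qquad c_2=\frac{\epsilon_2}{1-q},\qquad d_1=\alpha-c_1,\qquad d_2=\beta-c_2.
\]
Then $X_i=c_1+d_1q^i$ and $Y_i=c_2+d_2q^i$, and the constants in \eqref{rec} become
\begin{equation}\label{const}
b_n=c_1+c_2+(d_1+d_2)q^n,\qquad\lambda_n=(1-q^n)(c_1c_2-d_1d_2q^{n-1}).
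\end{equation}
Finally, let
\[
P(t)=\sum_{N\geq0}\hat p_N(x)\frac{t^N}{(q;q)_N},\qquad Q(t)=(1-c_1t)(1-c_2t)-xt.
\]

\begin{Lemma}\label{qdiff}
The series $P$ is the unique power series $F$ with constant term $1$ such that
\begin{equation}\label{eq}
Q(t)F(t)=(1+d_1t)(1+d_2t)F(qt).
\end{equation}
\end{Lemma}

\begin{proof}
Write $F(t)=\sum_N f_Nt^N/(q;q)_N$ and $f_{-1}=0$. Comparing coefficients of $t^{n+1}$ and multiplying by $(q;q)_n$, we find that \eqref{eq} is equivalent to
\[
f_{n+1}-(x+c_1+c_2)f_n+(1-q^n)c_1c_2f_{n-1}=(d_1+d_2)q^nf_n+(1-q^n)d_1d_2q^{n-1}f_{n-1}
\]
for all $n\geq0$. By \eqref{const}, this is the recurrence \eqref{rec}.
\end{proof}

Both polynomial factors in \eqref{eq} are $2\times2$ determinants. Indeed, let
\[
C=\begin{pmatrix}x+c_1&c_2\\x&c_2\end{pmatrix},\qquad
D=\begin{pmatrix}d_1&d_2\\0&d_2\end{pmatrix},\qquad
M_i=C+q^iD=\begin{pmatrix}x+X_i&Y_i\\x&Y_i\end{pmatrix}.
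\]
Then $\det(I-tC)=Q(t)$, $\det(I+tD)=(1+d_1t)(1+d_2t)$ and $\det M_i=X_iY_i$. Put $\Pi_m=M_0M_1\cdots M_{m-1}$, with $\Pi_0=I$, and
\[
\Phi(t)=\sum_{m\geq0}\Pi_m\frac{t^m}{(q;q)_m}.
\]

\begin{Prop}\label{det}
We have $P(t)=\det\Phi(t)$.
\end{Prop}

\begin{proof}
Since $\Pi_{m+1}=\Pi_m(C+q^mD)$, we have $\Phi(t)-\Phi(qt)=t\Phi(t)C+t\Phi(qt)D$, that is,
\[
\Phi(t)(I-tC)=\Phi(qt)(I+tD).
\]
Taking determinants shows that $\det\Phi$ satisfies \eqref{eq}. Its constant term is $1$, so Lemma \ref{qdiff} applies.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

Fix $N\geq0$. On $2\times2$ matrices the adjugate is linear, so $\langle U,V\rangle=\tr(\adj(U)V)$ is a bilinear form. It is symmetric, and $\langle U,U\rangle=2\det U$. Proposition \ref{det} therefore gives
\[
\hat p_N=\frac12\sum_{s=0}^N\binom Ns_q\langle\Pi_s,\Pi_{N-s}\rangle.
\]
The terms for $s$ and $N-s$ are equal. For $s\leq N/2$ we have $\adj(\Pi_s)\Pi_{N-s}=\det(\Pi_s)M_s\cdots M_{N-s-1}$. Hence
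\begin{equation}\label{expand}
\hat p_N=\sum_{0\leq s\leq N/2}\binom Ns_qX_0\cdots X_{s-1}\,Y_0\cdots Y_{s-1}\,T_s,
\end{equation}
where $T_s=\tr(M_s\cdots M_{N-s-1})$ for $s<N/2$, and $T_s=\frac12\tr I=1$ for $s=N/2$.

Let $\mathcal S_s$ be the family of subsets of the interval $\{2s,\dots,2N-2s-1\}$ that contain no two consecutive integers and do not contain both ends of the interval. For $s=N/2$ this means $\mathcal S_s=\{\emptyset\}$.

\begin{Lemma}\label{trace}
We have $T_s=\sum_{S\in\mathcal S_s}x^{N-2s-|S|}\prod_{z\in S}Z_z$.
\end{Lemma}

\begin{proof}
We may assume $s<N/2$. Cut the interval into the blocks $\{2i,2i+1\}$, $s\leq i\leq N-s-1$, and arrange them cyclically. A set $S\in\mathcal S_s$ takes from the $i$-th block nothing, the even element, or the odd element, and these choices have weights $x$, $X_i$ and $Y_i$. The only restriction is that an even element cannot be taken if the odd element of the preceding block is taken.

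Let $\eta_i=1$ if $2i+1\in S$ and $\eta_i=0$ otherwise, and put $\eta_{s-1}=\eta_{N-s-1}$. When the $\eta_i$ are fixed, the total weight of the choices allowed in the $i$-th block is $x+X_i$, $Y_i$, $x$ or $Y_i$, according as $(\eta_{i-1},\eta_i)$ is $(0,0)$, $(0,1)$, $(1,0)$ or $(1,1)$. These are the entries of $M_i$, so summing over the $\eta_i$ gives the trace.
\end{proof}

Now let $N=n+k$. The map
\[
\mu\mapsto\{\mu_{k+1-i}+2(i-1):1\leq i\leq k\}
\]
is a bijection from the diagrams $\mu\subseteq(k)\times(2n+1)$ to the $k$-subsets of $\{0,\dots,2N-1\}$ with no two consecutive elements. The diagram has at least $s$ parts equal to $0$ and at least $s$ parts equal to $2n+1$ exactly when its image has the form
\[
\{0,2,\dots,2s-2\}\ \cup\ S\ \cup\ \{2N-2s+1,2N-2s+3,\dots,2N-1\}
\]
with $S\subseteq\{2s,\dots,2N-2s-1\}$. It has a further part $0$ exactly when $2s\in S$, and a further part $2n+1$ exactly when $2N-2s-1\in S$. So the diagrams with $s_n(\mu)=s$ correspond to the sets $S\in\mathcal S_s$ with $|S|=k-2s$, that is, with $N-2s-|S|=n$. The product in Definition \ref{defu} omits the $s$ largest elements of the image, so
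\[
u_n(\mu)=\binom Ns_qY_0\cdots Y_{s-1}\,X_0\cdots X_{s-1}\prod_{z\in S}Z_z.
\]
By Lemma \ref{trace}, the sum of these weights is the coefficient of $x^n$ in the $s$-th term of \eqref{expand}. Summing over $s$ proves Theorem \ref{main1}.\qed

\section{Proof of Theorem \ref{main2}}\label{sec2}

In this section we deduce a new recurrence for $\hat p_N$ from Lemma \ref{qdiff}, and then show that the weighted sum over triples obeys it.

\subsection{A recurrence that shifts the parameters}

Let $\sigma$ be the substitution $\alpha\mapsto q\alpha+\epsilon_1$ and let $\tau$ be the substitution $\beta\mapsto q\beta+\epsilon_2$. These commute. The map $\sigma$ sends $d_1$ to $qd_1$ and $X_i$ to $X_{i+1}$, and it fixes $c_1,c_2,d_2$ and every $Y_i$. Likewise $\tau$ sends $d_2$ to $qd_2$ and $Y_i$ to $Y_{i+1}$, and it fixes $c_1,c_2,d_1$ and every $X_i$.

\begin{Prop}\label{propshift}
For $N\geq1$,
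\begin{equation}\label{shift}
\hat p_N=x\,\sigma\tau\hat p_{N-1}+X_0\,\sigma\hat p_{N-1}+Y_0\,\tau\hat p_{N-1}-(1-q^{N-1})X_0Y_0\,\sigma\tau\hat p_{N-2}.
\end{equation}
\end{Prop}

\begin{proof}
Apply $\sigma$ to the equation \eqref{eq} for $P$ and multiply by $1+d_1t$. The result says that $(1+d_1t)\,\sigma P$ satisfies \eqref{eq}, so this series equals $P$. In the same way $(1+d_2t)\,\tau P=P$. With $R=\sigma\tau P$ we obtain
\[
\tau P=(1+d_1t)R,\qquad\sigma P=(1+d_2t)R,\qquad P=(1+d_1t)(1+d_2t)R,
\]
and \eqref{eq} becomes $P(qt)=Q(t)R(t)$. Since $X_0=c_1+d_1$ and $Y_0=c_2+d_2$, we may write
\[
Q(t)=\bigl((1+d_1t)-X_0t\bigr)\bigl((1+d_2t)-Y_0t\bigr)-xt.
\]
Multiplying out $Q(t)R(t)$ gives
\[
P(t)-P(qt)=xt\,R(t)+X_0t\,\sigma P(t)+Y_0t\,\tau P(t)-X_0Y_0t^2R(t).
\]
Now compare coefficients of $t^N$ and multiply by $(q;q)_{N-1}$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}

Let $W_N=\sum x^nw_n(A,B)$, summed over all triples of size $N$. The theorem asserts that $W_N=\hat p_N$. As $W_{-1}=0$ and $W_0=1$, it is enough to show that $W_N$ satisfies \eqref{shift}.

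For a finite set $S$ of non-negative integers, put $S^-=\{i-1:i\in S,\ i>0\}$. The following two facts are immediate from the definitions.
\begin{itemize}
\item If $0\in S$, then $S^-(m)=S(m)-1$, and $\lambda_{S^-}$ is $\lambda_S$ with its first entry deleted.
\item If $0\notin S$, then $S^-(m)=S(m+1)-1$, and $\lambda_{S^-}$ is $\lambda_S$ with every entry lowered by $1$.
\end{itemize}
We divide the triples $(n,A,B)$ of size $N\geq1$ into four classes and map each class to smaller triples. Each map is inverted by shifting back and restoring the deleted elements. In each case the elements of $B$ that are kept retain their type, low or high. We write $w$ for the weight of a triple and $w'$ for the weight of its image.

\smallskip
\emph{Case 1: $0\in B$.} The map to $(n,A,B^-)$ is a bijection onto the triples of size $N-1$. The element $0$ is low and contributes $Y_0$. The numbers $j_l$ and $\mu_{j_l}$ do not change, so every target drops by $1$, as does every remaining element of $B$. The exponents of $q$ are thus unchanged, and $w=Y_0\,\tau w'$. This class contributes
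\[
Y_0\,\tau W_{N-1}.
\]

\emph{Case 2: $0\notin B$ and $0\notin A$.} Here $n\geq1$, since $n=0$ would force $A=\emptyset$ and $B=\{0,\dots,N-1\}$. The map to $(n-1,A^-,B^-)$ is a bijection onto the triples of size $N-1$. The $j_l$ do not change, and the new targets are $B^-(\mu_{j_l}-1+l)=h_l-1$. All elements and targets drop by $1$, so $w=\sigma\tau w'$. This class contributes
\[
x\,\sigma\tau W_{N-1}.
\]

\emph{Case 3: $0\notin B$, $0\in A$ and $N-1\notin B$.} The map to $(n,A^-,B)$ is a bijection onto the triples of size $N-1$ whose last set avoids $0$. Each $j_l$ drops by $1$ and $\mu$ loses its first entry, so the targets do not change and $w=X_0\,\sigma w'$. By Case 1 for size $N-1$ (or trivially if $N=1$), this class contributes
\[
X_0\,\sigma\bigl(W_{N-1}-Y_0\,\tau W_{N-2}\bigr).
\]

\emph{Case 4: $0\notin B$, $0\in A$ and $N-1\in B$.} Here $j_1=1$ and $\mu_1=0$, so the high element $N-1$ has target $B(1)=0$ and contributes $q^{N-1}Y_0$. Let $B'=B\setminus\{N-1\}$. The map to $(n,A^-,(B')^-)$ is a bijection onto the triples of size $N-2$. For $l\geq2$, the $l$-th high element $N-j_l$ becomes the $(l-1)$-st high element $(N-2)-(j_l-1)$. Since $\mu$ loses its first entry, the new target is
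\[
(B')^-(\mu_{j_l}+l-1)=B'(\mu_{j_l}+l)-1=h_l-1,
\]
where the last equality holds because $h_l<N-1$ by \eqref{low}. All remaining elements and targets drop by $1$, so $w=q^{N-1}X_0Y_0\,\sigma\tau w'$. This class contributes
\[
q^{N-1}X_0Y_0\,\sigma\tau W_{N-2}.
\]

The four contributions add up to the right-hand side of \eqref{shift} with $W$ in place of $\hat p$. Hence $W_N=\hat p_N$ by induction on $N$, which proves Theorem \ref{main2}.\qed

\begin{Ex}
The triple of Example \ref{ex} falls under Case 4. Its image is $(1,\{1\},\{0,3\})$, of weight $w'=X_1\cdot Y_0\cdot qY_2$. Indeed $q^5X_0Y_0\,\sigma\tau w'=q^6X_0X_2Y_0Y_1Y_3$ is the weight found there.
\end{Ex}

\end{document}
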